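\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Cp}{\mathrm{Cap}}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\begin{document}

\title[Capacity of the Range on Free Products and Groups]{Sharp Limit Theorems and Analyticity for the Capacity of the Range on Free Products and Groups}
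\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the asymptotic capacity of the range exists for every random walk with bounded edge weights on a free product of finitely or countably many graphs, and we determine exactly when it is positive. No assumption on the spectral radius is made. We also obtain a strong invariance principle with the optimal error $O(\log n)$, characterize vanishing of the variance, and show that both constants are analytic in all edge weights, even where the support changes. These results extend three theorems of Gilch. Finally, we take up his questions on groups. The asymptotic capacity is analytic on every non-amenable group. For nearest neighbour walks on $\Z^d$, $d\geq4$, it is analytic precisely at the step distributions with non-zero drift.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calI=\{1,\dots,m\}$ with $m\geq 2$, or $\calI=\N$. For each $i\in\calI$ take a finite or countable set $V_i$ with a root $o_i$, and weights $q_i(x,y)\geq 0$ for $x,y\in V_i$. The pairs of positive weight are the edges of an oriented graph $\calX_i$, which may have loops. As a normalization, we take $|V_i|\geq2$ and every vertex reachable from $o_i$. The weights are bounded in the sense that
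\begin{equation}\label{eq:norm}
\Vert q\Vert_{\calB}:=\sum_{i\in\calI}\ \sup_{x\in V_i}\sum_{y\in V_i}|q_i(x,y)|<\infty .
\end{equation}
The free product $\calX$ is the tree-like graph in which every vertex lies in one copy of each $\calX_i$. Its vertex set $V$ consists of finite words, see Section \ref{sec:rw}. We study the random walk $(X_n)_{n\in\N_0}$ which starts at the empty word $o$ and chooses among the outgoing edges proportionally to their weights.

There are two main examples. If $q_i=\alpha_iP_i$ with transition matrices $P_i$ and $\sum_i\alpha_i=1$, we get the usual \emph{convex combination} of the walks on the factors. If the $q_i$ are the adjacency matrices of finitely many graphs of bounded degree, we get \emph{simple random walk} on $\calX$. When the factors are not regular, this is in general not a convex combination.

For finite $A\subset V$ put $S_A:=\inf\{n\geq1\mid X_n\in A\}$ and
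$$
\Cp(A):=\sum_{x\in A}\P_x[S_A=\infty].
$$
Our subject is the capacity of the range $\RR_n:=\{X_0,\dots,X_n\}$. The limit of $\Cp(\RR_n)/n$ is called the \emph{asymptotic capacity of the range}.

Let us recall earlier work. On $\Z^d$ the law of large numbers is due to Jain and Orey \cite{JO}. Central limit theorems were proved by Asselah, Schapira and Sousi \cite{ASS} and Schapira \cite{Sch}, and laws of the iterated logarithm by Dembo and Okada \cite{DO}. Cygan, Sandri\'c and \v{S}ebek \cite{CSS} gave an almost sure invariance principle for stable walks. Mrazovi\'c, Sandri\'c and \v{S}ebek \cite{MSS} treated symmetric walks on finitely generated groups.

Free products of graphs carry no group structure, and subadditivity is not available. Building on his study of the range \cite{G22}, Gilch \cite{G24} considered convex combinations on two factors, taken without loops, under the hypothesis
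$$
\varrho:=\limsup_{n\to\infty}\P[X_n=o]^{1/n}<1 .
$$
He proved that the asymptotic capacity exists and is positive, and that a central limit theorem holds if $\calX$ contains a closed path. He also proved that the asymptotic capacity is real-analytic when the support is fixed and the transition probabilities take finitely many values. The hypothesis $\varrho<1$ remains in place in the later central limit theorems for drift and entropy \cite{G25}, and in the law of large numbers for cone-additive functions of Gilch and Oppelmayer \cite{GO}.

The aim of this article is to settle the problem for all weights satisfying \eqref{eq:norm}. Consider the continuous-time chain on $V_i$ with jump rates $q_i$. Let $\nu_i$ be the stationary probability of $o_i$ if this chain is positive recurrent, and $\nu_i:=0$ otherwise. Put
$$
\Theta:=\sum_{i\in\calI}(1-\nu_i)\in(0,\infty].
$$

\begin{theorem}\label{th:lln}
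There is a constant $\cc\in[0,1]$ such that $\Cp(\RR_n)/n\to\cc$ almost surely. Moreover:
\begin{enumerate}
\item If $\Theta\leq1$, then the walk is recurrent and $\Cp(\RR_n)=0$ for all $n$.
\item If $\Theta>1$, then $\varrho<1$. In this case $\cc>0$, with the single exception $|\calI|=|V_1|=|V_2|=2$, where $\Cp(\RR_n)\leq2$.
\end{enumerate}
\end{theorem}

For a convex combination, $1/\nu_i$ is the mean return time of $P_i$ to $o_i$. Without loops it is at least $2$, with equality only for a \emph{star}, that is, if $p_i(x,o_i)=1$ for all $x\neq o_i$. So in the two-factor setting of \cite{G24,GO} the hypothesis $\varrho<1$ holds automatically, except for the product of two stars, which is recurrent. For simple random walk on undirected graphs we have $\nu_i=1/|V_i|$, so $\cc>0$ unless $\calX$ is a line. Without \eqref{eq:norm} the limit need not exist, see Remark \ref{rem:unbounded}.

The second result describes the fluctuations. A \emph{run} in $\calX_i$ is a path $\pi=(o_i,x_1,\dots,x_k)$ along edges of $\calX_i$, of length $|\pi|=k\geq1$. For a letter $x$ from another factor we write $x\pi:=\{x,xx_1,\dots,xx_k\}\subset V$.

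\begin{theorem}\label{th:asip}
Suppose that $\cc>0$, and let $\sigma\geq0$ be given by \eqref{eq:constants}.
\begin{enumerate}
\item The walk can be coupled with a standard Brownian motion $(W_t)$ so that
$$
\Cp(\RR_n)=\cc\, n+\sigma W_n+O(\log n)\quad\text{almost surely.}
$$
\item If $\sigma>0$, then no coupling achieves the error $o(\log n)$.
\item We have $\sigma=0$ if and only if no factor contains a closed path, and there are $c\in\mathbb R$ and a function $\psi$ on the letters such that
\begin{equation}\label{eq:degenerate}
\Cp(x\pi)=1+c\,|\pi|+\psi(y)-\psi(x)
\end{equation}
for every run $\pi$, with endpoint $y$, and every letter $x$ from another factor.
\end{enumerate}
\end{theorem}

Part (i) contains the central limit theorem, its functional version and the law of the iterated logarithm. For convex combinations, \eqref{eq:degenerate} becomes an explicit condition on the $P_i$, see Remark \ref{rem:degenerate}.

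The third result concerns dependence on the weights. Fix the rooted sets $V_i$, and let $\calB$ be the Banach space of complex families $q=(q_i)_{i\in\calI}$ with the norm \eqref{eq:norm}. Here we allow unreachable vertices, so a perturbation may add both edges and vertices to the graphs.

\begin{theorem}\label{th:analytic}
Let $q\in\calB$ be non-negative with $\Theta>1$. There are holomorphic functions on a neighbourhood of $q$ in $\calB$ which agree with $\cc$ and $\sigma^2$ at all non-negative points of that neighbourhood.
\end{theorem}

At the end of \cite{G24}, Gilch asks whether the asymptotic capacity is real-analytic for nearest neighbour (or finite range) walks on $\Z^d$, and for which groups analyticity holds. We answer the first question and give a large class for the second. Write $\cc(\mu)$ for the asymptotic capacity of the walk with step distribution $\mu$.

\begin{theorem}\label{th:groups}\
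\begin{enumerate}
\item Let $\mu$ be a probability measure on a countable group $\mathbb G$ whose support generates a non-amenable subgroup. Then $\cc$ extends holomorphically to a neighbourhood of $\mu$ in $\ell^1(\mathbb G)$.
\item On $\Z^d$ with $d\leq3$, we have $\cc(\mu)=0$ for every finitely supported $\mu$.
\item Let $d\geq4$. On the set of probability measures with support $\{\pm e_1,\dots,\pm e_d\}\subset\Z^d$, the function $\cc$ is real-analytic at $\mu$ if and only if $\mu$ has non-zero mean. At a centred $\mu$ it is not $\max\{1,d-4\}$ times differentiable.
\end{enumerate}
\end{theorem}

The regeneration scheme, the splitting of the capacity at cut vertices and the use of series with non-negative coefficients are adapted from \cite{G22,G24}. The main additional tool on free products is a multiplicative Lyapunov function. It exists whenever the walk is transient, and it survives perturbations in $\calB$.

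Section \ref{sec:rw} introduces the walks and constructs this function. Theorems \ref{th:lln}, \ref{th:asip} and \ref{th:analytic} are proved in Sections \ref{sec:lln}, \ref{sec:asip} and \ref{sec:analytic}. Section \ref{sec:groups} contains the proof of Theorem \ref{th:groups} and the questions that remain open.

\section{Random Walks on Free Products}\label{sec:rw}

\subsection{Free Products of Weighted Graphs}

We take the $V_i$ disjoint and call the elements of the sets $V_i^\times:=V_i\setminus\{o_i\}$ \emph{letters}. The set $V$ consists of all finite words in which consecutive letters come from different factors. Each $o_i$ is identified with the empty word $o$. We write $\Vert x\Vert$ for the number of letters of $x$, and $\delta(x)=i$ if the last letter lies in $V_i^\times$, with $\delta(o):=0$.

For $\delta(u)\neq i$, the set $uV_i$ is called a \emph{sheet}. Put $\bar q_i(ux,uy):=q_i(x,y)$ for $x,y\in V_i$, and $\bar q_i:=0$ on all other pairs. The transition matrix $P$ of the walk is
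$$
p(x,y):=\frac{1}{D(x)}\sum_i\bar q_i(x,y),\qquad D(x):=\sum_i\sum_y\bar q_i(x,y).
$$
The number $D(x)$ depends only on the last letter of $x$. With $a_i:=\sum_{y\neq o_i}q_i(o_i,y)$ we have
\begin{equation}\label{eq:D}
0<\min\{a_1,a_2\}\leq D(x)\leq\Vert q\Vert_\calB .
\end{equation}
By a \emph{path in $V$} we mean any sequence in which consecutive vertices lie in a common sheet. This notion does not depend on $q$. A finite path $\gamma$ has a length $|\gamma|$ and a probability $w(\gamma)\geq0$, the product of its transition probabilities.

The cone $C(x)$ is the set of words with prefix $x$. For $i\neq\delta(x)$, the \emph{branch} $C_i(x)$ consists of the words $xy$ such that $y$ starts with a letter of $V_i^\times$. A path can enter or leave $C_i(x)$ only through $x$. The transition probabilities at the vertices of $C_i(x)$ do not change when the prefix $x$ is deleted. Hence, with $T_o:=\inf\{n\geq0\mid X_n=o\}$,
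\begin{equation}\label{eq:kappa}
\P_x[\forall n\geq1: X_n\in C_i(x)]=\frac{\kappa_i}{D(x)},\qquad \kappa_i:=\sum_{y\in V_i^\times}q_i(o_i,y)\,\P_y[T_o=\infty].
\end{equation}
Set $\kappa:=\sum_i\kappa_i$. Then $\P_o[S_{\{o\}}=\infty]=\kappa/D(o)$.

\subsection{Recurrence and Transience}

Let $L_ig(x):=\sum_yq_i(x,y)(g(y)-g(x))$ be the generator of the continuous-time chain on $V_i$, and let $H_i$ be its hitting time of $o_i$. For $\lambda>0$ define
$$
h_i^\lambda(x):=\E_x\bigl[e^{-\lambda H_i}\bigr],\qquad \phi_i(\lambda):=\sum_yq_i(o_i,y)\bigl(1-h_i^\lambda(y)\bigr).
$$
Then $L_ih_i^\lambda=\lambda h_i^\lambda$ on $V_i^\times$ and $L_ih_i^\lambda(o_i)=-\phi_i(\lambda)$. By monotone convergence,
\begin{equation}\label{eq:M}
\frac{\phi_i(\lambda)}{\lambda}\ \uparrow\ M_i:=\sum_yq_i(o_i,y)\,\E_y[H_i]\quad\text{as }\lambda\downarrow0.
\end{equation}
A visit to $o_i$ has mean duration $1/a_i$, and an excursion has mean duration $M_i/a_i$. Therefore $\nu_i=1/(1+M_i)$.

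\begin{proposition}\label{prop:rec}
If $\Theta\leq1$, then $o$ is a recurrent state.
\end{proposition}

\begin{proof}
Each of the at least two summands of $\Theta$ is positive, so each is less than $1$. Thus $0<M_i<\infty$, and $H_i$ is almost surely finite. We put $h_i^0:=1$ and $\phi_i(0):=0$.

Let $h(x):=\P_x[T_o<\infty]$. For letters $y,z$ from different factors we have $h(yz)=h(y)h(z)$. Harmonicity of $h$ at $y\in V_i^\times$ therefore reads $L_ih(y)=(\kappa-\kappa_i)h(y)$. Optional stopping gives $h=h_i^{\kappa-\kappa_i}$ on $V_i$, and so
\begin{equation}\label{eq:fix}
\kappa_i=\phi_i(\kappa-\kappa_i)\quad\text{for all } i\in\calI.
\end{equation}
Suppose that $\kappa>0$. Then \eqref{eq:fix} forces $\kappa-\kappa_i>0$. Since $1-e^{-t}<t$ for $t>0$, we get $\kappa_i<M_i(\kappa-\kappa_i)$, that is, $\kappa_i<(1-\nu_i)\kappa$. Summing over $i$ yields $\kappa<\Theta\kappa\leq\kappa$, a contradiction.
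\end{proof}

Equation \eqref{eq:fix} is a form of the classical generating function identities on free products, see \cite{CS} and \cite[Section 9]{Woess}. The threshold $\Theta=1$ parallels the description of the atoms of a free convolution in \cite{BV}. Above the threshold we obtain a bound which is uniform over the whole graph.

\begin{proposition}\label{prop:lyap}
Let $\Theta>1$. There are $\eta,r\in(0,1)$ and a function $f$ on $V$ with the following properties:
\begin{enumerate}
\item $\eta^{\Vert x\Vert}\leq f(x)\leq1$, and $f(y)\leq f(x)/\eta$ whenever $x,y$ lie in a common sheet.
\item $P'f\leq rf$ for the transition matrix $P'$ of every non-negative $q'$ in some neighbourhood of $q$ in $\calB$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a finite set $J\subseteq\calI$ and $b_i\in(0,1-\nu_i)$ for $i\in J$, such that $b:=\sum_{i\in J}b_i>1$. Then $b_i/(1-b_i)<M_i$. By \eqref{eq:M} we can fix $s>0$ so small that, with $\lambda_i:=(1-b_i)s$,
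$$
t_i:=\frac{b_is}{\phi_i(\lambda_i)}<1\quad\text{for all }i\in J .
$$
Put $g_i:=1-t_i+t_ih_i^{\lambda_i}$ for $i\in J$. For $i\notin J$ put $g_i:=1$ and $b_i:=0$. With $\eta:=\min_{i\in J}(1-t_i)$ we have, for every $i$,
$$
\eta\leq g_i\leq 1=g_i(o_i),\qquad L_ig_i(o_i)=-b_is,\qquad L_ig_i\leq(1-b_i)s\,g_i\ \text{ on }V_i^\times .
$$
Define $f(x_1\dots x_n):=\prod_{k}g_{\delta(x_k)}(x_k)$. Property (i) is immediate.

Let $Lf(x):=\sum_{i,y}\bar q_i(x,y)(f(y)-f(x))$. If $\delta(x)=i$, then
$$
\frac{Lf(x)}{f(x)}\leq(1-b_i)s-\sum_{j\neq i}b_js=-(b-1)s,
$$
while $Lf(o)=-bs$. By (i), replacing $q$ with $q'$ changes $Lf(x)$ by at most $\Vert q'-q\Vert_\calB f(x)/\eta$. So $L'f\leq-\frac12(b-1)sf$ for $q'$ near $q$. Since $P'f=f+L'f/D'$ and $D'\leq\Vert q'\Vert_\calB$, property (ii) follows.
\end{proof}

Let $\Theta>1$. From $\E_x[f(X_n)]\leq r^nf(x)$ we get, for all $x$ and all $y$ in a common sheet with $x$,
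\begin{equation}\label{eq:bounds}
p^{(n)}(x,x)\leq r^n,\qquad p^{(n)}(x,y)\leq r^n/\eta,\qquad \P_x\bigl[\Vert X_n\Vert\leq k\bigr]\leq\eta^{-k}r^n .
\end{equation}
In particular $\varrho\leq r$ and $\kappa\geq(1-r)D(o)$. By \eqref{eq:kappa}, $\P_y[T_o=\infty]\geq(\kappa-\kappa_i)/\Vert q\Vert_\calB$ for $y\in V_i^\times$. Hence $\kappa_i\geq a_i(\kappa-\kappa_i)/\Vert q\Vert_\calB$, and so
\begin{equation}\label{eq:kappa-pos}
\kappa_i\geq\frac{a_i(1-r)D(o)}{2\Vert q\Vert_\calB}.
\end{equation}
Both \eqref{eq:bounds} and \eqref{eq:kappa-pos} hold with the same $r$ and $\eta$ for all non-negative weights near $q$.

\subsection{Capacity and Cut Vertices}

Escape probabilities decrease when the set grows. Thus, as noted in \cite{G24},
\begin{equation}\label{eq:lip}
\Cp(B)-\Cp(A)\leq|B\setminus A|\quad\text{for finite }A\subseteq B .
\end{equation}

\begin{lemma}\label{lem:glue}
Let $x\neq o$ and $i\neq\delta(x)$. Let $A,B$ be finite sets containing $x$, with $A\cap C_i(x)=\emptyset$ and $B\subseteq\{x\}\cup C_i(x)$. Then
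$$
\Cp(A\cup B)=\Cp(A)+\Cp(B)-\Cp(\{x\}).
$$
The difference $\Cp(B)-\Cp(\{x\})$ is unchanged when the prefix $x$ is replaced by its last letter.
\end{lemma}

\begin{proof}
Write $e_A(y):=\P_y[S_A=\infty]$. Since $x$ separates $C_i(x)$ from the rest of $V$, we have $e_{A\cup B}=e_A$ on $A\setminus\{x\}$ and $e_{A\cup B}=e_B$ on $B\setminus\{x\}$. At $x$, split $e_A(x)=e_A^++e_A^-$ according to whether or not the first step enters $C_i(x)$. Then
$$
e^+_{A\cup B}=e^+_B,\qquad e^+_A=e^+_{\{x\}},\qquad e^-_{A\cup B}=e^-_A,\qquad e^-_B=e^-_{\{x\}} .
$$
This gives the first claim, and also
\begin{equation}\label{eq:Gamma}
\Cp(B)-\Cp(\{x\})=\sum_{y\in B\setminus\{x\}}e_B(y)+e_B^+-e^+_{\{x\}} .
\end{equation}
The right hand side involves only steps from $x$ into $C_i(x)$ and steps inside $C_i(x)$. This proves the second claim.
\end{proof}

\section{Existence and Positivity of the Asymptotic Capacity}\label{sec:lln}

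Until the proof of Theorem \ref{th:lln} we assume $\Theta>1$. Fix letters $\fh\in V_1^\times$ and $\fg\in V_2^\times$ with $q_1(o_1,\fh)>0$ and $q_2(o_2,\fg)>0$. An index $k$ is a \emph{cut} of a finite or infinite path $(x_0,x_1,\dots)$ if $x_k$ ends with $\fg$ and
$$
x_j\in C_1(x_k)\iff j>k .
$$
We will show that the cuts of $(X_n)$ are regeneration times with exponential moments. The first lemma is the usual argument of repeated attempts, compare \cite{SZ}.

\begin{lemma}\label{lem:attempts}
Let $\Delta_1,\Delta_2,\dots$ take values in $\N\cup\{\infty\}$ and be observed until the first infinite value. Suppose that, conditionally on the preceding values, $\P[\Delta_j=\infty]\geq c>0$ and $\P[\Delta_j=n]\leq Cr^n$ for all $n$, where $r<1$. Then the sum $\Sigma$ of the finite values $\Delta_j+1$ has an exponential tail, with constants depending only on $c,C,r$.
\end{lemma}

\begin{proof}
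Almost surely an infinite value occurs. Choose $z>1$ with $\sum_nCr^n(z^{n+1}-1)\leq c/2$. Then conditionally $\E[z^{\Delta_j+1};\Delta_j<\infty]\leq1-c/2$. Summing over the number of finite values gives $\E[z^\Sigma]\leq 2/c$.
\end{proof}

\begin{lemma}\label{lem:tail}
Start the walk at $o$ or at $\fg$, and let $T$ be its first positive cut. Then $T$ has an exponential tail, uniformly for non-negative weights near $q$.
\end{lemma}

\begin{proof}
For $k\geq2$ let $\tau_k$ be the first time at which the word length equals $k$. It is finite by \eqref{eq:bounds}. The cone of $x:=X_{\tau_k}$ has not been visited earlier. The \emph{attempt at level $k$} asks the walk to step to $y:=x\fg$ if $\delta(x)\neq2$, or to $x\fh$ and then to $y:=x\fh\fg$ if $\delta(x)=2$. After that it must stay in $C_1(y)$ forever. A successful attempt produces a cut at time $\tau_k+1$ or $\tau_k+2$.

Let $\Delta$ be the number of steps after $\tau_k$ until the request is violated. By \eqref{eq:D}, \eqref{eq:kappa} and \eqref{eq:kappa-pos}, the conditional probability of $\Delta=\infty$ given the past is bounded below. If $\Delta=n\geq4$, then the walk returns to $y$ exactly $n-1$ or $n-2$ steps after reaching it. Thus \eqref{eq:bounds} bounds the conditional probability of $\Delta=n$ by $r^{n-3}$, for every $n$.

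Make the first attempt at level $2$. After a failure at level $k$, try again at level $k+\Delta+1$, which has not been reached when the failure is observed. By Lemma \ref{lem:attempts}, the level $K$ of the first success has an exponential tail. Finally,
$$
\P[T>n+2]\leq\P[\tau_K>n]\leq\P[K>\varepsilon n]+\P\bigl[\Vert X_n\Vert\leq\varepsilon n\bigr].
$$
The last term is at most $(r\eta^{-\varepsilon})^n$, and we choose $\varepsilon>0$ with $r\eta^{-\varepsilon}<1$. All constants are uniform near $q$.
\end{proof}

Let $\TT_0<\TT_1<\dots$ be the cuts of the walk started at $o$, and let $\gamma_0:=(X_0,\dots,X_{\TT_0})$. For $k\geq1$ let $\gamma_k$ be the path $(X_{\TT_{k-1}},\dots,X_{\TT_k})$ with the common prefix $X_{\TT_{k-1}}$ replaced by $\fg$. Denote by $\calG$ the set of paths $\gamma$ from $\fg$ of positive length whose cuts are exactly $0$ and $|\gamma|$.

\begin{proposition}\label{prop:iid}
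Almost surely there are infinitely many cuts. The paths $\gamma_0,\gamma_1,\dots$ are independent, and $\P[\gamma_k=\gamma]=w(\gamma)$ for $k\geq1$ and $\gamma\in\calG$. There are $z_0>1$ and $C<\infty$ such that
\begin{equation}\label{eq:expmom}
\sum_{\gamma\in\calG}w(\gamma)z_0^{|\gamma|}\leq C
\end{equation}
for all non-negative weights near $q$.
\end{proposition}

\begin{proof}
If $y\in C_1(x)$, then $C(y)\subseteq C_1(x)$. Consequently, if $k$ is a cut of a path, then its other cuts are those of the part up to $k$ together with those of the part from $k$ on.

Put $\beta:=\kappa_1/D(\fg)>0$. Under $\P_\fg$, this is the probability that $0$ is a cut. Decomposing that event according to the path up to $T$ gives $\beta=\sum_{\gamma\in\calG}w(\gamma)\beta$. So $w$ is a probability measure on $\calG$. In the same way $\beta\sum_{\gamma\in\calG}w(\gamma)z^{|\gamma|}\leq\E_\fg[z^T]$, which gives \eqref{eq:expmom}.

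Now let $\pi_0$ be a path from $o$ whose only cut is its last index, and let $\pi_1,\dots,\pi_k\in\calG$. The event $[\gamma_0=\pi_0,\dots,\gamma_k=\pi_k]$ says that the walk follows the concatenation of these paths and then stays in the branch $C_1$ of the endpoint. Its probability is $\beta w(\pi_0)w(\pi_1)\cdots w(\pi_k)$. By Lemma \ref{lem:tail} we have $\sum_{\pi_0}\beta w(\pi_0)=1$, and the remaining claims follow.
\end{proof}

Let $\gamma$ be a path from $\fg$ for which $0$ is a cut. Identifying it with its set of vertices, define
$$
\Gamma(\gamma):=\Cp(\gamma)-\Cp(\{\fg\}).
$$
By \eqref{eq:lip} we have $|\Gamma(\gamma)|\leq|\gamma|$. For $\TT_k\leq n\leq\TT_{k+1}$, repeated use of Lemma \ref{lem:glue} gives
\begin{equation}\label{eq:decomp}
\Cp(\RR_n)=\Cp(\RR_{\TT_0})+\sum_{j=1}^k\Gamma(\gamma_j)+\Gamma(\gamma'),
\end{equation}
where $\gamma'$ is the initial piece of $\gamma_{k+1}$ of length $n-\TT_k$. We set
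\begin{equation}\label{eq:constants}
\cc:=\frac{\sum_{\gamma\in\calG}w(\gamma)\Gamma(\gamma)}{\sum_{\gamma\in\calG}w(\gamma)|\gamma|},\qquad
\sigma^2:=\frac{\sum_{\gamma\in\calG}w(\gamma)\bigl(\Gamma(\gamma)-\cc|\gamma|\bigr)^2}{\sum_{\gamma\in\calG}w(\gamma)|\gamma|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:lln}]
If $\Theta\leq1$, then by Proposition \ref{prop:rec} every visited state is recurrent, so $\Cp(\RR_n)=0$.

Let $\Theta>1$. Then $\varrho<1$ by \eqref{eq:bounds}. By Proposition \ref{prop:iid} and the strong law of large numbers, almost surely
$$
\frac{\TT_k}{k}\to\E|\gamma_1|,\qquad \frac1k\sum_{j=1}^k\Gamma(\gamma_j)\to\E\,\Gamma(\gamma_1),\qquad\frac{|\gamma_k|}{k}\to0 .
$$
Hence \eqref{eq:decomp} gives $\Cp(\RR_n)/n\to\cc$. If $|\calI|=|V_1|=|V_2|=2$, then $V$ is a line and $\RR_n$ is an interval. Escape is possible only from its endpoints, so $\Cp(\RR_n)\leq2$.

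It remains to prove $\cc>0$ in all other cases. Apply \eqref{eq:Gamma} to $\gamma\in\calG$. The subtracted term is $\beta$. It is cancelled by the probability of escaping from the endpoint of $\gamma$ into its branch $C_1$. Thus $\Gamma(\gamma)\geq0$, with strict inequality if there is any further way of escaping from $\gamma$ inside $C_1(\fg)$.

Take $\gamma=(\fg,\fg\fh,\fg\fh\fg)$, which has $w(\gamma)>0$, and recall from \eqref{eq:kappa-pos} that all $\kappa_i$ are positive. If $|\calI|\geq3$, the walk can escape from $\fg\fh$ into $C_3(\fg\fh)$. If $|V_1|\geq3$, some edge leads from $\{o_1,\fh\}$ to a third vertex $v$. The walk can then step from $\gamma$ to $\fg v$ and stay in $C_2(\fg v)$. If $|V_2|\geq3$, it can likewise step to some $\fg\fh v\notin\gamma$ and stay in $C_1(\fg\fh v)$. In each case $\Gamma(\gamma)>0$, and so $\cc>0$.
\end{proof}

\begin{remark}\label{rem:unbounded}
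Condition \eqref{eq:norm}, which is automatic for convex combinations, cannot be dropped. Let $\calX_1$ be a tree, oriented away from the root, in which a vertex of depth $k$ has $b_k\in\{1,2\}$ outgoing edges, each of weight $2^k/b_k$. Let $\calX_2$ be a single oriented edge of weight $1$. At depth $k\geq1$ the walk leaves a copy of $\calX_1$ with probability $1/(1+2^k)$. So almost surely it finally stays in one copy. Since $\calX$ is an oriented tree,
$$
\Cp(\RR_n)=1+\sum_{j<n}\bigl(1-p(X_j,X_{j+1})\bigr)=\sum_{k<n}(1-1/b_k)+O(1).
$$
If $(b_k)$ has no Ces\`aro limit, then $\Cp(\RR_n)/n$ diverges almost surely.
\end{remark}

\section{Strong Invariance Principle for the Capacity of the Range}\label{sec:asip}

We use the following extension of the Koml\'os--Major--Tusn\'ady theorem, due to Bashtova and Shashkin.

\begin{proposition}[{\cite[Theorem 1]{BS}}]\label{prop:BS}
Let $(S(t))_{t\geq0}$ be a separable real process with $S(0)=0$. Let $0=t_0<t_1<\dots$ be random times such that the cycles
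$$
\Bigl(t_j-t_{j-1},\ \bigl(S(t_{j-1}+t)-S(t_{j-1})\bigr)_{0<t\leq t_j-t_{j-1}}\Bigr),\quad j\geq1,
$$
are i.i.d. Assume that $t_1$ and $\sup_{t\leq t_1}|S(t)|$ have a finite exponential moment. Put $\varkappa:=\E S(t_1)/\E t_1$ and $s^2:=\mathrm{Var}(S(t_1)-\varkappa t_1)/\E t_1$. Then $S$ can be coupled with a standard Brownian motion so that $S(t)=\varkappa t+sW_t+O(\log t)$ almost surely.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:asip}]
(i) Put $S(t):=\Cp(\RR_{\TT_0+\lfloor t\rfloor})-\Cp(\RR_{\TT_0})$ and $t_j:=\TT_j-\TT_0$. By \eqref{eq:decomp}, the $j$-th cycle is a fixed function of $\gamma_j$, and $\sup_{t\leq t_1}|S(t)|\leq|\gamma_1|$. So Proposition \ref{prop:BS} applies, with $\varkappa=\cc$ and $s=\sigma$. The coupling extends to the whole walk by sampling it from its conditional law given $S$. Since $\TT_0$ is finite, $W_n-W_{n-\TT_0}=O(\sqrt{\log n})$ almost surely. This proves (i).

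(ii) Fix $a\in(0,\sigma^2)$ and let $l:=\lceil a\log n\rceil$. The interval $[n,2n]$ contains $\lfloor n/l\rfloor$ non-overlapping intervals of length $l$ with integer endpoints. On each of them the increment of $W$ exceeds $\sqrt{l\log n}$ with probability $n^{-1/2+o(1)}$, independently. By the Borel--Cantelli lemma, almost surely one of them does so for every large $n$. By \eqref{eq:lip}, the increment of the capacity on that interval is at most $l$. An error $o(\log n)$ would thus give $\sigma\sqrt a\leq a$, contrary to the choice of $a$.

(iii) Call a path $\gamma$ from $\fg$ a \emph{bridge} if $w(\gamma)>0$ and its first and last indices are cuts. Bridges are concatenations of paths in $\calG$, and $\Gamma$ is additive under this concatenation. By \eqref{eq:constants},
\begin{equation}\label{eq:bridge}
\sigma=0\iff\Gamma(\gamma)=\cc|\gamma|\ \text{ for every bridge }\gamma .
\end{equation}

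Suppose that $\calX_i$ contains a closed path. Choose a run $\pi$ which traverses it and ends in $V_i^\times$. We build a bridge as follows. Step from $\fg$ to $\fg\fh$, and on to $\fg\fh\fg$ if $i=1$. Follow $\pi$ in the sheet rooted at the current vertex. Finally append $\fg$ if $i\neq2$, and append $\fh$ and then $\fg$ if $i=2$. Traversing the closed path twice gives a longer bridge with the same set of vertices. As $\cc>0$, \eqref{eq:bridge} shows that $\sigma>0$.

Now suppose that no factor contains a closed path. Then no edge leads to a root, so the walk never shortens its word and never revisits a vertex. In particular $\Cp(\{x\})=1$ for all $x$.

Form an oriented multigraph on the letters, with an edge $(x,\pi)$ from $x$ to the endpoint of $\pi$ for every run $\pi$ in a factor not containing $x$. It is strongly connected. Splitting a bridge into its runs identifies the bridges with the closed walks at $\fg$ in this multigraph whose first run lies in $\calX_1$. Give the edge $(x,\pi)$ the value $\Cp(x\pi)-1-c|\pi|$. By Lemma \ref{lem:glue}, the sum of these values along a bridge $\gamma$ equals $\Gamma(\gamma)-c|\gamma|$.

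If \eqref{eq:degenerate} holds, this sum telescopes to zero. Then \eqref{eq:constants} gives $\cc=c$ and $\sigma=0$. Conversely, let $\sigma=0$ and take $c=\cc$. Any closed walk at $\fg$ becomes a bridge when it is preceded by the bridge $(\fg,\fg\fh,\fg\fh\fg)$. Hence all closed walks at $\fg$ have value zero. By strong connectivity, all walks from $\fg$ to a given letter $y$ have the same value $\psi(y)$. This function satisfies \eqref{eq:degenerate}.
\end{proof}

\begin{remark}\label{rem:degenerate}
Consider a convex combination without closed paths. The walk can return to $x\pi$ only if it makes all its steps in the sheet of $\pi$. Hence
$$
\Cp(x\pi)=|\pi|+1-d_i(\pi),\qquad d_i(\pi):=\sum_{v\in\pi}\E^{P_i}_v\bigl[\alpha_i^{S_\pi}\bigr],
$$
for a run $\pi$ in $\calX_i$. This does not depend on $x$, so $\psi$ in \eqref{eq:degenerate} is constant outside $V_i^\times$, for each $i$. For two factors, $\sigma=0$ thus means that $d_1(\pi)=b|\pi|+b'$ and $d_2(\pi)=b|\pi|-b'$ for some constants $b,b'$ and all runs. For more factors it means that $d_i(\pi)=b|\pi|$ for all $i$ and all runs.

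For two oriented half-lines we have $d_i(\pi)=\alpha_i|\pi|$. The degenerate example $\alpha_1=\frac12$ of \cite{G24} is therefore the only degenerate member of this family.

Degenerate factors need not be trees. Join the root to three vertices, join each of these to the same four further vertices, and attach an oriented ternary tree to each of the four. Take two such factors with uniform transitions and $\alpha_1=\alpha_2=\frac12$. Then $d_i(\pi)=|\pi|/6$, so $\cc=\frac56$ and $\sigma=0$.
\end{remark}

\section{Analyticity of the Asymptotic Capacity on Free Products}\label{sec:analytic}

We will use the following standard principle several times.

\begin{remark}\label{rem:holo}
Let $F_1,F_2,\dots$ be holomorphic on an open set in a complex Banach space, with $\sum_j|F_j|$ bounded. Then $\sum_jF_j$ is holomorphic. Indeed, it is bounded, and it is holomorphic on complex lines by Vitali's theorem. Testing against bounded sequences shows that $(F_j)_j$ is also holomorphic as a map into $\ell^1$.
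\end{remark}

Call $A\subset V$ \emph{prefix-closed} if it contains all prefixes of its elements, including $o$. By induction on the length, the set of vertices of a path from $o$ is prefix-closed.

\begin{lemma}\label{lem:return}
Let $\Theta>1$ and let $A$ be finite and prefix-closed. For all non-negative weights near $q$ and all $x\in A$, we have $\P_x[S_A=n]\leq|A|\,r^n/\eta$.
\end{lemma}

\begin{proof}
The first step is made in some sheet $uV_i$ containing $x$, and $u\in A$. If a vertex $v$ of this sheet is not in $A$, then $v\neq u$ and $C(v)\cap A=\emptyset$. The walk can leave $C(v)$ only by a step from $v$ within the same sheet. Hence the first return to $A$ takes place in $uV_i$. Now apply the second bound in \eqref{eq:bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:analytic}]
With unreachable vertices present, $\Theta$ is computed from $\nu_i=1/(1+M_i)$. Since $\Theta>1$, at least two factors have $a_i>0$, and we label them $1$ and $2$. Reachability was not used in Propositions \ref{prop:lyap} and \ref{prop:iid}, nor in deducing the law of large numbers and the invariance principle from them. So \eqref{eq:constants} gives the asymptotic capacity and variance for all non-negative weights near $q$, with one fixed set $\calG$.

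Put $a:=\min\{a_1,a_2\}$, and let $q'\in\calB$ be complex with $\Vert q'-q\Vert_\calB<\varepsilon<a$. Define $D'$, $p'$ and $w'$ by the same formulas as before. We have $|D'-D|<\varepsilon$ and $D\geq a$, so each $p'(x,y)$ is holomorphic in $q'$. The non-negative weights $\tilde q:=|q'|$ also lie within distance $\varepsilon$ of $q$. Therefore
$$
|p'(x,y)|\leq z\,\tilde p(x,y),\qquad z:=\frac{a+\varepsilon}{a-\varepsilon}.
$$
Choose $\varepsilon$ so small that $z<\min\{z_0,1/r\}$, and that \eqref{eq:expmom} and Lemma \ref{lem:return} apply to every such $\tilde q$.

For finite $A$ we have $\Cp(A)=|A|-\sum_\pi w(\pi)$. Here $\pi$ ranges over the paths of positive length which start and end in $A$ and avoid $A$ in between. If $A$ is prefix-closed, Lemma \ref{lem:return} for $\tilde q$ gives
$$
\sum_\pi|w'(\pi)|\leq\frac{|A|^2}{\eta}\sum_{n\geq1}(zr)^n .
$$
By Remark \ref{rem:holo}, $\Cp(A)$ extends holomorphically to the $\varepsilon$-ball, with modulus at most $C|A|^2$.

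For $\gamma\in\calG$, Lemma \ref{lem:glue} gives $\Gamma(\gamma)=\Cp(\{o\}\cup\gamma)-\Cp(\{o,\fg\})$, and both sets are prefix-closed. So $\Gamma(\gamma)$ has a holomorphic extension $\Gamma'(\gamma)$ with $|\Gamma'(\gamma)|\leq C|\gamma|^2$. For $j,k\in\{0,1,2\}$ we obtain
$$
\sum_{\gamma\in\calG}|w'(\gamma)|\,|\Gamma'(\gamma)|^j\,|\gamma|^k\leq C\sum_{\gamma\in\calG}\tilde w(\gamma)z^{|\gamma|}|\gamma|^6 ,
$$
and the right hand side is bounded on the ball by \eqref{eq:expmom}. Hence all the series $\sum_\gamma w'(\gamma)\Gamma'(\gamma)^j|\gamma|^k$ are holomorphic. The denominator in \eqref{eq:constants} is at least $1$ at $q$, so it has no zero on a smaller ball. This proves the theorem.
\end{proof}

\section{Analyticity of the Asymptotic Capacity on Groups}\label{sec:groups}

Let $\mu$ be a probability measure on a countable group with identity $e$. Let $X,Y,Z$ be independent walks from $e$. The walks $X$ and $Z$ have step distribution $\mu$, and $Y$ has step distribution $\check\mu(x):=\mu(x^{-1})$. Write $X[a,b]:=\{X_a,\dots,X_b\}$ and
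$$
N:=\inf\bigl\{n\geq1\bigm| e\in X[1,n]\ \text{ or }\ Z[1,n]\cap\bigl(X[0,n]\cup Y[0,n]\bigr)\neq\emptyset\bigr\}.
$$
The following formula is well known on $\Z^d$, see \cite{JO,ASS}:
\begin{equation}\label{eq:N}
\cc(\mu)=\P[N=\infty]=1-\sum_{n\geq1}\P[N=n].
\end{equation}
To prove it in general, put $X_{-k}:=Y_k$ and
$$
F_{a,b}:=\mathbf 1_{\{e\notin X[1,b]\}}\,\P\bigl[Z[1,\infty)\cap X[-a,b]=\emptyset\bigm|X\bigr].
$$
Counting each vertex at its last visit gives $\Cp(\RR_n)=\sum_{k=0}^nF_{k,n-k}\circ\vartheta^k$, where $\vartheta$ shifts the increments. As $F_{a,b}$ decreases in $a$ and $b$, Birkhoff's theorem for $F_{a,a}$ and for $F_{\infty,\infty}$ yields \eqref{eq:N} on letting $a\to\infty$.

If $N=n$, then one of the events
\begin{equation}\label{eq:H}
[U_n=U'_k],\quad 0\leq k\leq n,\quad (U,U')\in\{(Z,X),(X,Z),(Z,Y),(Y,Z)\},
\end{equation}
occurs. Consequently,
\begin{equation}\label{eq:Nbound}
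\P[N=n]\leq4(n+1)\sup_x\mu^{*n}(x).
\end{equation}

\subsection{Non-Amenable Groups}

\begin{proof}[Proof of Theorem \ref{th:groups}(i)]
Let $\lambda$ be the left regular representation. The operator $\lambda(\mu)$ has spectral radius less than $1$ by \cite{DG}; we recall the reason. Otherwise there are $\zeta$ with $|\zeta|=1$ and unit vectors $v_n$ such that $\lambda(\mu)v_n-\zeta v_n\to0$. Taking inner products with $\zeta v_n$ gives $\lambda(g)v_n-\zeta v_n\to0$ for each $g$ in the support of $\mu$. The vectors $|v_n|$ are then almost invariant under the subgroup generated by the support, which contradicts its non-amenability.

Thus $\Vert\lambda(\mu)^k\Vert<\frac12$ for some $k$, and this inequality persists near $\mu$ in $\ell^1$. Hence there are $C$ and $r<1$ such that $\sup_x\tilde\mu^{*n}(x)\leq Cr^n$ for all probability measures $\tilde\mu$ near $\mu$.

Now $\P[N=n]$ is a continuous homogeneous polynomial $f_n(\mu)$ of degree $3n$ on $\ell^1$, with non-negative coefficients. For complex $\mu'$ near $\mu$ put $\tilde\mu:=|\mu'|/\Vert\mu'\Vert_1$. By \eqref{eq:Nbound},
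$$
|f_n(\mu')|\leq\Vert\mu'\Vert_1^{3n}f_n(\tilde\mu)\leq4C(n+1)\bigl(r\Vert\mu'\Vert_1^3\bigr)^n .
$$
So the series in \eqref{eq:N} converges uniformly on a complex neighbourhood of $\mu$.
\end{proof}

\subsection{Lattices of Dimension at Most Four}\label{subsec:low}

From now on the group is $\Z^d$. Let $G$ be the Green function and $\hat\mu$ the characteristic function of $\mu$. Put
$$
I(\mu):=\sum_xG(0,x)^2=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{dt}{|1-\hat\mu(t)|^2}\in[1,\infty].
$$
The equality follows from Parseval's identity for $1/(s-\hat\mu)$ and monotone convergence as $s\downarrow1$.

\begin{lemma}\label{lem:I}
If $I(\mu)=\infty$, then $\cc(\mu)=0$. Otherwise $\cc(\mu)\geq1/(8I(\mu))$.
\end{lemma}

\begin{proof}
A recurrent walk has $\cc=0$. For a transient walk with $I(\mu)=\infty$, two independent copies started at $0$ intersect infinitely often almost surely, by Lyons, Peres and Schramm \cite[Theorem 1.4]{LPS}. Then $\cc=0$ by \eqref{eq:N}.

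Let $I(\mu)<\infty$. Denote by $e_A$ and $\check e_A$ the escape probabilities for $\mu$ and $\check\mu$, and by $T_B\geq0$ the hitting time of $B$. For finite $B\subseteq A$, the last exit decomposition gives
$$
\sum_{y\in B}G(x,y)e_B(y)=\P_x[T_B<\infty],\qquad\sum_{x\in A}\check e_A(x)G(x,y)=1\quad(y\in A).
$$
So $\Cp(B)=\sum_{x\in A}\check e_A(x)\P_x[T_B<\infty]$, and therefore $\Cp(B)\leq\Cp(A)$.

Put $g(y):=\sum_{j\leq n}G(X_j,y)$ and $\mathcal E:=\sum_{k\leq n}g(X_k)$. Splitting into $j\leq k$ and $j>k$ and using the Cauchy--Schwarz inequality, we get $\E[\mathcal E]\leq2(n+1)I(\mu)$. Let $B$ be the set of $y\in\RR_n$ with $g(y)\leq2\mathcal E/(n+1)$. At least half of the indices $j\leq n$ satisfy $X_j\in B$. Hence
$$
\frac{n+1}2\leq\sum_{y\in B}g(y)e_B(y)\leq\frac{2\mathcal E}{n+1}\Cp(\RR_n).
$$
Jensen's inequality now gives $\E[\Cp(\RR_n)]\geq(n+1)/(8I(\mu))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:groups}(ii)]
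Let $m$ be the mean of $\mu$. For small $s>0$, the set $\{|t|\leq s,\ |m\cdot t|\leq s^2\}$ has volume at least $cs^{d+1}$, and on it $|1-\hat\mu(t)|\leq Cs^2$. For $d\leq3$, its contribution to $I(\mu)$ does not tend to zero with $s$. So $I(\mu)=\infty$ and $\cc(\mu)=0$.
\end{proof}

In the rest of the paper $\mu$ has support $\{\pm e_1,\dots,\pm e_d\}$. Such a measure is centred if and only if it is symmetric. For centred $\mu$ we use the analytic curve
$$
\mu_\theta(x):=\mu(x)e^{\theta x_1}/\varphi(\theta),\qquad\varphi(\theta):=1+v(\cosh\theta-1),\quad v:=2\mu(e_1).
$$

\begin{proposition}\label{prop:d4}
If $d=4$ and $\mu$ is centred, then $\cc(\mu)=0$ and $\cc(\mu_\theta)\geq c|\theta|^{1/2}$ for $|\theta|\leq1$, with some $c>0$.
\end{proposition}

\begin{proof}
Since $|1-\hat\mu(t)|\leq C|t|^2$, we have $I(\mu)=\infty$. The real part of $1-\hat\mu_\theta(t)$ is at least $c|t|^2$, and its imaginary part has modulus at least $c|\theta\sin t_1|$. Thus $|1-\hat\mu_\theta(t)|^2\geq c|t|^3|\theta\sin t_1|^{1/2}$. The function $|t|^{-3}|\sin t_1|^{-1/2}$ is integrable on $[-\pi,\pi]^4$, so $I(\mu_\theta)\leq C|\theta|^{-1/2}$. Apply Lemma \ref{lem:I}.
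\end{proof}

\subsection{Zero Drift in Dimension at Least Five}

Let $d\geq5$ and let $\mu$ be centred. Then $I(\mu)<\infty$, so $\cc(\mu)>0$. Write $\P^\theta$ for the law of $(X,Y,Z)$ belonging to $\mu_\theta$, and put $f_n(\theta):=\P^\theta[N=n]$. Note that $Y$ has steps $\mu_{-\theta}$.

By Fourier inversion, a sum of $n$ independent steps with laws $\mu_{\pm\theta}$, $|\theta|\leq1$, takes any given value with probability at most $C\langle n\rangle^{-d/2}$, where $\langle n\rangle:=1+n$. So \eqref{eq:Nbound} gives
\begin{equation}\label{eq:fn}
f_n(\theta)\leq Cn^{1-d/2}\quad\text{for } |\theta|\leq1 .
\end{equation}
We need the exact asymptotics on the scale $\theta\approx n^{-1/2}$. The proof decouples the starting point from the meeting point, in the spirit of the intersection estimates of Schapira \cite{Sch}.

\begin{lemma}\label{lem:scaling}
If $n\to\infty$ and $\theta\sqrt n\to t\in\mathbb R$, then $n^{d/2-1}f_n(\theta)\to\cc(\mu)^2F(t)$, where
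$$
F(t):=2c_0\sum_\pm\int_0^1(1+u)^{-d/2}\exp\Bigl(-\frac{vt^2(1\pm u)^2}{2(1+u)}\Bigr)du,\qquad c_0:=\prod_{j=1}^d\bigl(4\pi\mu(e_j)\bigr)^{-1/2}.
$$
\end{lemma}

\begin{proof}
Order the events \eqref{eq:H}, with $k$ increasing for each pair $(U,U')$. For such an event $H=[U_n=U'_k]$, let $H^*$ be the event that $N=n$ and $H$ is the first in the list to occur. Then $f_n(\theta)=\sum_H\P^\theta[H^*]$.

The event $H$ is impossible unless $k\equiv n\pmod 2$. In that case the local central limit theorem, which is uniform in $\theta$, gives
\begin{equation}\label{eq:llt}
\P^\theta[H]=(2c_0+o(1))(n+k)^{-d/2}\exp\Bigl(-\frac{v\theta^2(n\pm k)^2}{2(n+k)}\Bigr)
\end{equation}
uniformly in $k$. The sign is $+$ if the pair contains $Y$, and $-$ otherwise. Hence $n^{d/2-1}\sum_H\P^\theta[H]\to F(t)$, and the indices $k\notin[\varepsilon n,(1-\varepsilon)n]$ contribute $O(\varepsilon)$ to this limit. It therefore suffices to show that $\P^\theta[H^*\mid H]\to\cc(\mu)^2$ uniformly for $k\in[\varepsilon n,(1-\varepsilon)n]$ of the right parity. The constants below may depend on $\varepsilon$ and $t$.

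Fix $R\in\N$. A \emph{coincidence} is an equality between the positions of two different walks among $X,Y,Z$ at times $i,j\in[0,n]$. Call it \emph{local} if $i,j\leq R$, or if it has the form $U_i=U'_j$ with $i\geq n-R$ and $|j-k|\leq R$. We claim that
\begin{equation}\label{eq:nonlocal}
\P^\theta[\text{there is a non-local coincidence}\mid H]\leq CR^{2-d/2}.
\end{equation}

Let $U''$ be the third walk. Conditioning on $U$ and $U''$ gives
$$
\P^\theta[U_i=U''_j,\ H]\leq C\langle i+j\rangle^{-d/2}n^{-d/2},
$$
and the same bound holds with $U'$ in place of $U$.

Next consider $U_i=U'_j$ together with $H$. If $j\leq k$, this is the intersection of the independent events $[U_i=U'_j]$ and $[U_n-U_i=U'_k-U'_j]$. One of them involves at least $n/2$ steps. If $j>k$, we need $(U_n-U_i)+(U'_j-U'_k)=0$, and given these increments $U'_k-U_i$ must take a prescribed value. In both cases
$$
\P^\theta[U_i=U'_j,\ H]\leq Cn^{-d/2}\Bigl(\langle i+j\rangle^{-d/2}+\bigl\langle n-i+|j-k|\bigr\rangle^{-d/2}\Bigr).
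$$
Summing over the non-local pairs $(i,j)$ and using \eqref{eq:llt} proves \eqref{eq:nonlocal}.

Suppose that $H$ occurs, that all coincidences are local, and that $n$ is large. A return of $X$ to $0$ is a coincidence with $Z_0$. So $H^*$ occurs if and only if $N>R$ and
\begin{equation}\label{eq:local}
U'_k\notin U'[k-R,k-1],\qquad U[n-R,n-1]\cap U'[k-R,k+R]=\emptyset .
\end{equation}
On $H$, these conditions depend on $6R$ steps only: the first $R$ steps of each walk, the $R$ steps of $U$ before time $n$, and the $2R$ steps of $U'$ around time $k$. By the local limit theorem, prescribing these steps changes the probability of $H$ by a factor $1+o(1)$. Given $H$, they are therefore asymptotically independent with law $\mu$.

Since $\mu$ is symmetric, the three paths $(U'_{k-j}-U'_k)_{j\leq R}$, $(U'_{k+j}-U'_k)_{j\leq R}$ and $(U_{n-j}-U_n)_{j\leq R}$ are in the limit distributed as $X,Y,Z$ under $\P^0$. For these paths, \eqref{eq:local} is exactly the event $[N>R]$. Thus
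$$
\P^\theta[H^*\mid H]=\P^0[N>R]^2+O(R^{2-d/2})+o(1).
$$
Let $n\to\infty$ and then $R\to\infty$, and use \eqref{eq:N}.
\end{proof}

\begin{proposition}\label{prop:d5}
If $d\geq5$ and $\mu$ is centred, then $\theta\mapsto\cc(\mu_\theta)$ is not $d-4$ times differentiable at $0$.
\end{proposition}

\begin{proof}
For $h>0$ consider the central difference
$$
\Lambda_hg:=\sum_{j=-d}^d(-1)^j\binom{2d}{d+j}g(jh).
$$
It annihilates polynomials of degree less than $2d$. So $\Lambda_hg=o(h^{d-4})$ if $g$ is $d-4$ times differentiable at $0$. It maps $t\mapsto e^{i\xi t}$ to $(2-2\cos h\xi)^d$. Hence it is strictly positive on each function $e^{-bt^2}$ with $b>0$, and so $\Lambda_hF>0$ for all $h>0$.

We have
$$
f_n(\theta)=\varphi(\theta)^{-3n}\,\E^0\bigl[e^{\theta\,(X_n-Y_n+Z_n)\cdot e_1};N=n\bigr].
$$
Since $\varphi(\theta)=1+O(\theta^2)$, this formula and \eqref{eq:fn} give $|f_n(\theta)|\leq Cf_n(\mathrm{Re}\,\theta)\leq Cn^{1-d/2}$ for complex $|\theta|\leq c/\sqrt n$. When $h^2n$ is small we apply Cauchy's estimate to $f_n^{(2d)}$, and otherwise we use \eqref{eq:fn}. For $h\leq1/d$ this yields
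$$
|\Lambda_hf_n|\leq Cn^{1-d/2}\min\{1,(h^2n)^d\}.
$$
For $n=\lceil s/h^2\rceil$ with $s>0$, it follows that $h^{2-d}|\Lambda_hf_n|\leq C\min\{1,s^{1-d/2}\}$, which is integrable in $s$. By Lemma \ref{lem:scaling}, $h^{2-d}\Lambda_hf_n\to\cc(\mu)^2s^{1-d/2}\Lambda_{\sqrt s}F$ as $h\downarrow0$.

Put $g(\theta):=1-\cc(\mu_\theta)=\sum_nf_n(\theta)$. Dominated convergence gives
$$
h^{4-d}\Lambda_hg=\int_0^\infty h^{2-d}\Lambda_hf_{\lceil s/h^2\rceil}\,ds\ \longrightarrow\ \cc(\mu)^2\int_0^\infty s^{1-d/2}\Lambda_{\sqrt s}F\,ds>0 .
$$
Thus $\Lambda_hg$ is not $o(h^{d-4})$.
\end{proof}

\subsection{Non-Zero Drift}

With drift, the terms in \eqref{eq:N} need not decay exponentially, because $X$ and $Z$ travel in the same direction. We use common regeneration levels of two walks, a device from random walks in random environments \cite{RS}.

\begin{proposition}\label{prop:drift}
If $d\geq4$ and $\mu$ has non-zero mean, then $\cc$ is real-analytic at $\mu$.
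\end{proposition}

\begin{proof}
We may assume $\mu(e_1)>\mu(-e_1)$. Call the first coordinate the \emph{height}. A $\mu$-walk never goes below its initial height with probability $\beta:=1-\mu(-e_1)/\mu(e_1)$. A level $l$ is \emph{separating} if neither $X$ nor $Z$ goes below height $l$ after first reaching it.

To test a level $l$, run both walks from their first visits to that height, and let $\Delta$ be the number of steps until one of them is below $l$. Then $\P[\Delta=\infty]=\beta^2$, and $\P[\Delta=n]$ decays exponentially by Chernoff's bound. After a failure, test the level $l+\Delta+1$. By Lemma \ref{lem:attempts}, the distance from any given level to the next separating level has an exponential tail.

\emph{Step 1: the initial pieces.} Let $L$ be the least separating level above the maximal height of $Y$, and let $m\leq0$ be the minimal height of $Z$. Stop $X$ and $Z$ at their first visits to height $L$, and stop $Y$ at its last visit to height $m$. Both $L$ and $|m|$ have exponential tails. By Chernoff's bound, so do the lengths of the three stopped paths.

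The set of possible triples of stopped paths does not depend on $\mu$. The probability of a triple is the product of its step probabilities times $\beta^2\cdot\mu(e_1)\beta$, where these factors account for the futures of $X$, $Z$ and $Y$. Given the triple, $X$ and $Z$ continue as independent walks conditioned not to go below $L$. The remainder of $Y$ cannot meet $Z$. Therefore
\begin{equation}\label{eq:bu}
\cc=\sum_{\xi\in\Z^{d-1}}b(\xi)u(\xi).
\end{equation}
Here $b(\xi)$ is the probability that the stopped paths show none of the events in the definition of $N$, and that the endpoints of $Z$ and $X$ differ by $\xi$. The number $u(\xi)$ is the probability that two conditioned walks, started at the same height with difference $\xi$, have disjoint ranges.

A complex measure $\mu'$ near $\mu$ with the same support satisfies $|\mu'|\leq(1+\varepsilon)\mu$. By the exponential tails and Remark \ref{rem:holo}, $b$ extends holomorphically with values in $\ell^1(\Z^{d-1})$. It remains to extend $u$ with values in $\ell^\infty(\Z^{d-1})$.

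\emph{Step 2: the difference walk.} Cut the two conditioned walks at their first visits to the separating levels, and translate the pieces to start at $0$. As in Proposition \ref{prop:iid}, this gives i.i.d. pairs $(\gamma,\gamma')$. They range over a set which is independent of $\mu$ and symmetric in the two paths. The probability of a pair is the product of its step probabilities, and $|\gamma|+|\gamma'|$ has an exponential tail.

Let $Q(\zeta)$ be the probability that the endpoint of $\gamma'$ minus that of $\gamma$ equals $\zeta\in\Z^{d-1}$. Let $K(\xi,\xi+\zeta)$ be the probability that in addition $\gamma$ and $\xi+\gamma'$, without their last points, intersect. We regard $Q$ as a convolution kernel, so that $0\leq K\leq Q$. Different pairs occupy disjoint slabs, and hence
\begin{equation}\label{eq:u}
u=(Q-K)u,\qquad 0\leq1-u\leq\sum_{n\geq0}Q^nK\mathbf 1 .
\end{equation}

A given pair intersects for at most $|\gamma||\gamma'|$ values of $\xi$. By Remark \ref{rem:holo}, $K$ extends holomorphically with values in $\ell^1(\Z^{d-1}\times\Z^{d-1})$. In particular, it is a compact operator from $\ell^\infty$ to $\ell^1$. Likewise, $Q$ extends holomorphically in the norm $\sum_\zeta(1+|\zeta|^2)|Q(\zeta)|$.

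The measure $Q$ is symmetric. It charges each $\pm e_j$ with $j\geq2$, as the pair $\gamma=(0,e_1)$, $\gamma'=(0,e_j,e_j+e_1)$ shows. So at $\mu$,
$$
\Psi(t):=\sum_\zeta Q(\zeta)(1-\cos t\cdot\zeta)\geq c|t|^2\quad\text{on }[-\pi,\pi]^{d-1}.
$$
Since $1-\cos t\cdot\zeta\leq|t|^2|\zeta|^2$, the function $\Psi(t)/|t|^2$ depends holomorphically on $\mu'$ in the supremum norm. Near $\mu$ it is bounded away from zero. As $d-1\geq3$, the function $|t|^{-2}$ is integrable, so $1/\Psi$ is holomorphic with values in $L^1$. The Green function of $Q$,
$$
g(\xi)=\frac1{(2\pi)^{d-1}}\int_{[-\pi,\pi]^{d-1}}\frac{\cos t\cdot\xi}{\Psi(t)}\,dt,
$$
therefore extends holomorphically with values in the sequences vanishing at infinity. It follows that $Ty:=g*(Ky)$ defines a holomorphic family of compact operators on $\ell^\infty$, and that each $Ty$ vanishes at infinity.

\emph{Step 3: solving for $u$.} Consider a probability measure near $\mu$. By \eqref{eq:u} we have $0\leq1-u\leq T\mathbf 1$, so $1-u$ vanishes at infinity. The $Q$-walk is transient, and hence $Q^nu\to\mathbf 1$ pointwise. Letting $n\to\infty$ in $u=Q^nu-\sum_{j<n}Q^jKu$ gives $(\mathrm{Id}+T)u=\mathbf 1$.

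Suppose that $(\mathrm{Id}+T)y=0$ for some $y\in\ell^\infty$. Then $y$ vanishes at infinity, and applying $\mathrm{Id}-Q$ gives $y=(Q-K)y$. So $|y|\leq Q^n|y|\to0$ pointwise, and $y=0$. By the Fredholm alternative, $\mathrm{Id}+T$ is invertible at $\mu$, and hence on a complex neighbourhood. Thus $(\mathrm{Id}+T)^{-1}\mathbf 1$ is a holomorphic extension of $u$, and \eqref{eq:bu} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:groups}(iii)]
Combine Propositions \ref{prop:d4}, \ref{prop:d5} and \ref{prop:drift}.
\end{proof}

\subsection{Open Problems}

Theorem \ref{th:groups} does not classify the amenable groups on which $\cc$ is analytic. We leave two cases as questions.
\begin{itemize}
\item For $d\geq5$, is the restriction of $\cc$ to the centred nearest neighbour measures on $\Z^d$ real-analytic?
\item Is there a finitely generated amenable group of exponential growth on which $\cc$ is real-analytic for every fixed finite generating support?
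\end{itemize}

\end{document}
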